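\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DL}{\mathbb D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}
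\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{Temperature chaos in short-range spin glasses:\\
the diluted cubic lattice and the Migdal--Kadanoff lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two replicas of a nearest-neighbour Ising spin glass that have the same Gaussian
couplings and different inverse temperatures $\beta,\beta'$. Scaling theory predicts that their
spin patterns are uncorrelated at large distances, however small $\delta=|\beta-\beta'|$ is. We
prove this at all positive temperatures for the Edwards--Anderson model on $\Z^d$ with bond density
$p$, whenever $p^2(1-(1-p)^{2d-2})<p_c^2$. This range extends beyond the percolation threshold
$p_c$ in every dimension. We prove the same on the undiluted decorated cubic lattice. In a box of
side $L$ the overlap vanishes as soon as $\delta\gg L^{-1/2}\log L$. On the Migdal--Kadanoff lattice
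with $n\ge4$ branches we also determine the overlap length, up to constant factors, throughout the
ordered phase: the replicas decorrelate if $\delta L^{d_s/2}$, $d_s=\log_2n$, is much larger than the
ground-state stiffness, and have asymptotically the same correlations if it is much smaller. This
is the criterion of Bray and Moore and of Fisher and Huse. The starting point is Pei's
anti-concentration method for effective couplings, which we apply to the coupling at one
temperature conditioned on the coupling at the other. Gauge symmetry turns the resulting bounds
into decay along paths. We know of no earlier proof of temperature chaos at low temperature for a
short-range spin glass. The undiluted model on $\Z^d$ remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{One sample at two temperatures}

Fix the couplings of an Edwards--Anderson spin glass \cite{EA} and compare its Gibbs states at
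inverse temperatures $\beta$ and $\beta'$ through
\begin{equation}\label{eq:Gamma}
\Gamma_{xy}:=\E\big[\langle\sigma_x\sigma_y\rangle_\beta\,\langle\sigma_x\sigma_y\rangle_{\beta'}\big].
\end{equation}
Spin-glass order means that $\Gamma_{xy}$ does not decay when $\beta=\beta'$. Fisher and Huse
\cite{FH86,FH88} and Bray and Moore \cite{BM87} predicted that it nevertheless decays whenever
$\beta\ne\beta'$. This is \emph{temperature chaos}. In their argument a domain wall of linear size
$L$ has free energy of order $L^\theta$ and entropy of order $L^{d_s/2}$, where $d_s$ is the dimension
of the wall. Changing $\beta$ by $\delta$ should then rearrange the spins beyond the \emph{overlap
length} $\ell$ defined by
\begin{equation}\label{eq:droplet}
\delta\,\ell^{d_s/2}\asymp\ell^{\theta}.
\end{equation}
Much of the evidence comes from numerical renormalization on Migdal--Kadanoff lattices
\cite{BB87,NH92,ABM02,SM03}, where chaotic recursions had first been seen in deterministic
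frustrated models \cite{MBK82}. On the cubic lattice the overlap length is large, and the effect is
hard to observe \cite{ABM02}.

The existing theorems on spin glasses concern mean-field models. Panchenko \cite{Pan16} proved
temperature chaos for generic even mixed $p$-spin models, and Aronow and Lopatto \cite{AL26}
recently proved it for the Sherrington--Kirkpatrick model. It is not automatic: it fails for pure
spherical models at low temperature \cite{Sub17}. For the continuum directed polymer, Ganguly,
Ginsburg and Himwich \cite{GGH26} proved that the free energies decouple when
$\beta'\gg\beta\gg1$, and conjectured the sharp threshold. For the Edwards--Anderson model,
Nishimori, Ohzeki and Okuyama obtained a conditional statement (see \cite{Nis26}): a spin-glass
phase with a reentrant boundary has zero overlap at some pair of temperatures.

The closest short-range result is on \emph{disorder} chaos. Chatterjee \cite{Cha23} showed that
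the ground state decorrelates when a little independent noise is added to the couplings, and Chen,
Kim and Sen \cite{CKS24} extended this to positive temperatures and other models. Finally, Pei
\cite{Pei26} proved spin-glass order on Migdal--Kadanoff lattices with few branches, including the
three-dimensional one; Collet and Eckmann \cite{CE84} had needed a very large number of branches.
These two papers treat one temperature at a time.

\subsection{The obstruction}

A change of temperature adds no randomness. Every function of $\beta J$ is a function of $\beta'J$,
so the noise operator behind disorder chaos has no counterpart on the bare couplings. Gauge
symmetry and independence cannot suffice either, since the ground state is unchanged when $J$ is
rescaled. Summing out a spin with two neighbours does lose information, but the resulting coupling
has the same sign at all temperatures, and signs are what carry correlations along a path.

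The threshold \eqref{eq:droplet} poses a further difficulty. It compares two quantities that grow
exponentially in the number of renormalization steps, so we cannot afford to lose a fixed factor
at each step.

\subsection{Results}

Theorem~\ref{thm:A} concerns $\Z^d$. For the bond-diluted Gaussian model in an explicit range of
densities, and for the decorated lattice, it bounds $|\Gamma_{xy}|$ at distance $r$ by
$Cr^{d/2}e^{-c\delta\sqrt r}$. There is no assumption on the number or the structure of the Gibbs
states. For $d=3$ the range is numerically $p<0.288$, while $p_c\approx0.2488$; a spin-glass phase is
expected for all $p>p_c$ when $d\ge3$ \cite{BoM08}.

Theorem~\ref{thm:B} concerns Migdal--Kadanoff lattices, where order is known. It gives exponential
decay of $\Gamma_{xy}$ for every pair of distinct temperatures. In the ordered phase it shows that the
length defined by \eqref{eq:droplet} is the overlap length: smaller systems are stable and larger
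ones are chaotic.

\subsection{The mechanism}

The method of \cite{Pei26} is to condition on the stronger of two couplings in series, to view
their effective coupling as a distorted copy of the weaker one, and to deduce density bounds that
improve from scale to scale. We seek such anti-concentration for the effective coupling at $\beta'$
\emph{given} the effective coupling at $\beta$.

\emph{A hidden variable} (Section~\ref{sec:tools}). The distortion depends on both the stronger
coupling and the temperature. So when the effective coupling at $\beta$ is fixed, the stronger
coupling is still free, and it moves the effective coupling at $\beta'$ by an amount of order $\delta$.
This makes precise the physical idea that a temperature shift generates a bond perturbation
\cite{NY97}.

\emph{Decay along paths} (Sections~\ref{sec:tools} and~\ref{sec:Zd}). As Chatterjee observed
\cite{Cha23}, each term in the parity expansion of $\langle\sigma_x\sigma_y\rangle$ is odd in all
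couplings of some path from $x$ to $y$. It therefore suffices that conditional expectation between
the two temperatures contract odd functions, on edges that no path can avoid. The sign function is
not contracted. But a spin correlation is analytic in each coupling and the sign is not, which lets
us recover a contraction. A percolation estimate shows that paths cannot avoid spins of degree two.

\emph{The threshold} (Sections~\ref{sec:density}--\ref{sec:chaos}). We combine Pei's density
contraction and peakedness comparison to obtain two-sided density bounds at the scale of the
ground-state stiffness. With these bounds the errors at successive scales are summable. The hidden
variables on a domain wall then add up to a fluctuation of order $\delta L^{d_s/2}$, and the
contraction becomes uniform when this reaches the stiffness.

\subsection{Organization}

Section~\ref{sec:model} states the theorems, and Section~\ref{sec:tools} contains the tools common
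to both. Theorem~\ref{thm:A} is proved in Section~\ref{sec:Zd} and Theorem~\ref{thm:B} in
Sections~\ref{sec:density}--\ref{sec:chaos}. Section~\ref{sec:discussion} lists what remains open.
Two auxiliary lemmas are proved in Appendix~\ref{app}.

\section{Model and results}\label{sec:model}

\subsection{Gibbs measures and replicas}

On a finite graph $(V,E)$ with couplings $J_e$, the Gibbs measure at inverse temperature $\beta$
gives $\sigma\in\{-1,1\}^V$ a weight proportional to $\exp(\beta\sum_{e=uv}J_e\sigma_u\sigma_v)$. Given
$J$, let $\sigma$ and $\sigma'$ be independent samples at $\beta$ and $\beta'$, and put
$R_{12}:=|V|^{-1}\sum_x\sigma_x\sigma'_x$. Then
$\E\langle R_{12}^2\rangle=|V|^{-2}\sum_{x,y}\Gamma_{xy}$.

Throughout, $0<\beta_1<\beta_2<\infty$ are fixed, $\beta,\beta'\in[\beta_1,\beta_2]$, and
$\delta:=|\beta-\beta'|>0$. A prime on a coupling or on a function of the couplings means that it is
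taken at $\beta'$. The positive constants $c,C$ may change from line to line. They depend on
$\beta_1,\beta_2$, on the lattice parameters ($d,p$ or $n$), and on auxiliary parameters once these are
fixed, but never on $\beta,\beta'$, the scale or the system size.

\subsection{Theorem A: chaos on \texorpdfstring{$\Z^d$}{Zd}}

Let $d\ge2$ and let $p_c$ be the bond percolation threshold of $\Z^d$. In the \emph{diluted model}
the nearest-neighbour couplings on $\Z^d$ are independent, standard Gaussian with probability $p$
and zero otherwise. The \emph{decorated model} lives on the sites of $\Z^d$ with at most one odd
coordinate, and all its nearest-neighbour couplings are independent standard Gaussians. We restrict
either model to a box $\Lambda$ of side $L\ge2$, with free, periodic or fixed nonrandom boundary
conditions.

\begin{mainthm}\label{thm:A}
Consider the decorated model, or the diluted model with
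\begin{equation}\label{eq:p}
p^2\big(1-(1-p)^{2d-2}\big)<p_c^2 .
\end{equation}
\begin{enumerate}
\item[\textup{(i)}] \emph{Decay of correlations.} If $r:=\min\{|x-y|_1,\dist(x,\partial\Lambda)\}\ge1$, then
\[
|\Gamma_{xy}|\le Cr^{d/2}\exp(-c\,\delta\sqrt r).
\]
\item[\textup{(ii)}] \emph{Vanishing overlap.} $\E\langle R_{12}^2\rangle\le C(\log L)^2/(\delta^2L)$.
\end{enumerate}
\end{mainthm}

Condition \eqref{eq:p} is strict at $p=p_c$, so it holds on an interval that extends beyond $p_c$.

\subsection{Theorem B: the overlap length on the diamond lattice}

We use the notation of \cite{Pei26}. The graph $\DL_0$ is an edge joining two \emph{poles}. To build
$\DL_N$, join two poles by $n$ parallel \emph{branches}, each formed by two copies of $\DL_{N-1}$ (its
\emph{halves}) that meet at a \emph{midpoint}. The copies of $\DL_k$ in $\DL_N$ are the
\emph{scale-$k$ sub-diamonds}, and the midpoints of their branches have \emph{level} $k$. The poles of
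$\DL_N$ are at graph distance $L:=2^N$. The case $n=4$ is the Migdal--Kadanoff lattice of $\Z^3$. The
couplings are independent standard Gaussians, and no spin is fixed.

Put $a\star b:=\artanh(\tanh a\tanh b)$ and $a\wedge b:=\sgn(ab)\min(|a|,|b|)$. Summing out the
interior of a scale-$k$ sub-diamond leaves an effective coupling $\xi_k$ between its poles. It and
its zero-temperature analogue $\xi_k^\circ$ satisfy
\begin{equation}\label{eq:rec}
\xi_{k+1}=\sum_{i=1}^n\xi_k^{(i,1)}\star\xi_k^{(i,2)},\quad\xi_0=\beta J,\qquad\quad
\xi^\circ_{k+1}=\sum_{i=1}^n\xi_k^{\circ(i,1)}\wedge\xi_k^{\circ(i,2)},\quad\xi^\circ_0=J,
\end{equation}
where the superscripts label the $2n$ independent halves. Define the ground-state stiffness, the
ratio of the two sides of \eqref{eq:droplet}, and the predicted overlap length by
\begin{equation}\label{eq:ell}
s_k:=\big(\E(\xi_k^\circ)^2\big)^{1/2},\qquad \chi_k:=\frac{\delta\,n^{k/2}}{s_k},\qquad
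\ell:=\min\{2^k:k\ge0,\ \chi_k\ge1\}.
\end{equation}
Call an inverse temperature \emph{ordered} if $|\xi_k|\to\infty$ in probability there. For $n\ge4$,
Pei proves analytically that all large $\beta$ are ordered, and with computer assistance that all
$\beta\ge7/6$ are \cite[Thms.~A and~B, Cor.~2.1]{Pei26}.

\begin{mainthm}\label{thm:B}
The following hold for all $N\ge1$ and all vertices $x,y$ of $\DL_N$.
\begin{enumerate}
\item[\textup{(i)}] \emph{Chaos at all temperatures.} If $n\ge3$, then
$|\Gamma_{xy}|\le Ce^{-c\dist(x,y)}$, with constants that may depend on $\beta$ and $\beta'$.
\end{enumerate}
Suppose now that $n\ge4$ and that $\beta_1$ is ordered.
\begin{enumerate}
\item[\textup{(ii)}] \emph{Chaos above $\ell$.} $|\Gamma_{xy}|\le Ce^{-c\dist(x,y)/\ell}$ and
$\E\langle R_{12}^2\rangle\le C\ell/L$.
\item[\textup{(iii)}] \emph{Stability below $\ell$.}
$\E\big|\langle\sigma_x\sigma_y\rangle_\beta-\langle\sigma_x\sigma_y\rangle_{\beta'}\big|\le C(L/\ell)^{1/3}$
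and $\E\langle R_{12}^2\rangle\ge c-C(L/\ell)^{1/3}$.
\end{enumerate}
\end{mainthm}

\subsection{Remarks on the statements}

\begin{remark}[The chaos exponent]
A minimal cut between the poles has $n^N=L^{d_s}$ edges, with $d_s=\log_2n$. If
$s_k=2^{\theta k+o(k)}$, then $\ell=\delta^{-1/\zeta+o(1)}$ with the predicted exponent
$\zeta=d_s/2-\theta$. The theorem does not require that $\theta$ exist. In any case
$\ell\le C\delta^{-2}$, by \eqref{eq:chi} below.
\end{remark}

\begin{remark}[Scope]
Theorem~\ref{thm:A} does not cover $\Z^d$ with $p=1$. It also does not assert that its models order
at low temperature; it says that any order they have is chaotic. In Theorem~\ref{thm:B}(ii) and
(iii) order and chaos both hold.
\end{remark}

\section{The series map and decay along paths}\label{sec:tools}

This section reduces chaos to a contraction on single edges and identifies the hidden variable
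that produces the contraction.

\subsection{The series map}

Summing out a spin whose only couplings are $a$ and $b$ leaves the coupling
$a\star b=\frac12\log\cosh(a+b)-\frac12\log\cosh(a-b)$ between its neighbours. Its sign is $\sgn(ab)$,
and
\begin{equation}\label{eq:min}
\min(|a|,|b|)-\tfrac12\le|a\star b|\le\min(|a|,|b|)
\end{equation}
by \cite[Lemma~3.3]{Pei26}. With $t_\pm:=\tanh(a\pm b)$, its partial derivatives are
\begin{equation}\label{eq:partials}
\partial_1=\frac{t_+-t_-}2=\frac{\tanh b}{1+\sinh^2a/\cosh^2b},\qquad\partial_2=\frac{t_++t_-}2 .
\end{equation}
They satisfy
\begin{equation}\label{eq:euler}
|\partial_1|+|\partial_2|\le1,\qquad|a\partial_1|+|b\partial_2|\le|a\star b|+1 .
\end{equation}
For the second bound take $a,b\ge0$. Then $a\partial_1+b\partial_2-a\star b=\frac12(h(a+b)-h(a-b))$,
where $h(t)=t\tanh t-\log\cosh t$ takes values in $[0,\log2]$.

\subsection{Contraction along paths}

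The next lemma combines the parity argument of \cite{Cha23,CKS24} with the tensorization of
maximal correlation \cite{Wit75}. Norms are $L^2$ norms, and $\E_e$ integrates over $X_e$ alone.

\begin{lemma}[Paths]\label{lem:paths}
Let the edges of a finite multigraph carry independent pairs $(X_e,X'_e)$, each distributed as
$(-X_e,-X'_e)$. Let $f$ and $f'$ be the values of $\langle\sigma_x\sigma_y\rangle$, $x\ne y$, for the
couplings $X$ and $X'$ at inverse temperature one. Let $\rho\in(0,1)$ and let $\cC$ be a set of edges.
For $e\in\cC$ let $w_e$ be an odd function with $\|w_e(X_e)\|\in\{0,1\}$ such that
\[
\|\E[u(X_e)\mid X'_e]\|\le\rho\,\|u(X_e)\|\qquad\text{for all odd $u$ orthogonal to $w_e$.}
\]
If $\cN\le\infty$ is the least number of edges of $\cC$ on a path from $x$ to $y$, then
\[
|\E ff'|\le\rho^{\cN}+\Big(\sum_{e\in\cC}\|\E_e[w_e(X_e)f]\|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
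Write $f=\sum_\gamma f_\gamma$, where $f_\gamma$ is odd in $X_e$ for $e\in\gamma$ and even in the other
variables. Reversing the couplings at a vertex $v$ changes the sign of $f$ if $v\in\{x,y\}$ and
preserves $f$ otherwise. So $f_\gamma=0$ unless $x$ and $y$ are exactly the vertices of odd degree in
$\gamma$, and then $\gamma$ contains a path from $x$ to $y$.

Let $Q_e$ be the orthogonal projection onto $w_e$ in the variable $X_e$, and put
$\Pi:=\prod_{e\in\cC}(I-Q_e)$. The $Q_e$ commute, so $\|f-\Pi f\|^2\le\sum_{e\in\cC}\|Q_ef\|^2$. The
operator $T=\E[\,\cdot\mid X']$ on functions of $X$ is a tensor product of one-edge contractions. These
and the $Q_e$ preserve parity. Hence the functions $T\Pi f_\gamma$ are orthogonal, and
$\|T\Pi f_\gamma\|\le\rho^{|\gamma\cap\cC|}\|f_\gamma\|$. Thus $\|T\Pi f\|\le\rho^{\cN}$. Finally
$|\E ff'|\le\|Tf\|\le\|T\Pi f\|+\|f-\Pi f\|$.
\end{proof}

When $\cN$ is random we use Jensen's inequality in the form
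\begin{equation}\label{eq:jensen}
\E\rho^{\cN}\le(\E\eta^{\cN})^{\log\rho/\log\eta}\qquad(0<\eta\le\rho<1).
\end{equation}
Both of our contraction estimates rest on the following inequality, proved in Appendix~\ref{app}.

\begin{lemma}[Poincar\'e inequality]\label{lem:poinc}
Let $I$ be an interval that is bounded below and has length in $[1,\infty]$, and let $0<h\le1$.
With a universal constant $C$, every $u\in L^2(I,e^{-s}ds)$ satisfies
\[
\inf_{m\in\mathbb R}\int_I(u(s)-m)^2e^{-s}\,ds\le\frac C{h^3}
\iint_{s,t\in I,\ |s-t|\le h}(u(s)-u(t))^2e^{-s}\,ds\,dt .
\]
\end{lemma}

\subsection{The hidden variable}\label{sec:hidden}

Let $a,b$ be independent standard Gaussians, and let $z_-\le z_+$ be their moduli in increasing
order. Put
\[
X:=(\beta a)\star(\beta b),\quad X':=(\beta'a)\star(\beta'b),\quad
U:=-\log\tanh|X|,\quad U':=-\log\tanh|X'| .
\]
The common sign of $X$ and $X'$ is fair and independent of $(z_-,z_+)$.

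\begin{lemma}\label{lem:hidden}
Fix $M\ge1$ and put $z_0:=1+(M+1)/\beta_1$. The pair $(|X|,z_+)$ has density at least $c$ on
$(0,M]\times[z_0,z_0+1]$. On this rectangle $U'=\psi(U,z_+)$, where $\psi$ is smooth,
$|\partial_U\psi|\le C$, and $\partial_{z_+}\psi$ has constant sign and modulus in $[c\delta,C\delta]$.
\end{lemma}

\begin{proof}
Fix $z_+\in[z_0,z_0+1]$. The map $z_-\mapsto|X|$ is increasing with derivative at most $\beta$. By
\eqref{eq:min} it maps a subinterval of $(0,z_0-1]$ onto $(0,M]$. This gives the density bound.

Put $\lambda_\beta(z):=-\log\tanh\beta z$, so that $U=\lambda_\beta(z_-)+\lambda_\beta(z_+)$ and likewise for
$U'$. Then $\partial_z\lambda_\beta=-2\beta/\sinh2\beta z$. With
$q:=\partial_z\lambda_{\beta'}/\partial_z\lambda_\beta$, implicit differentiation gives
\[
\partial_U\psi=q(z_-),\qquad\partial_{z_+}\psi=\partial_z\lambda_\beta(z_+)\,\big(q(z_+)-q(z_-)\big).
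\]
We have $q(0+)=1$ and $\partial_z\log q=2\beta\coth2\beta z-2\beta'\coth2\beta'z$. The derivative of
$t\coth t$ is continuous and lies in $(0,1)$ for $t>0$. So $\partial_z\log q$ has the sign of
$\beta-\beta'$, and its modulus is at most $2\delta$ everywhere and at least $c\delta$ on $[z_0-1,z_0]$.
Since $z_-\le z_0-1<z_0\le z_+\le z_0+1$, the bounds follow.
\end{proof}

\section{Chaos on \texorpdfstring{$\Z^d$}{Zd}}\label{sec:Zd}

We first obtain a contraction at a spin of degree two, and then count such spins along paths.

\subsection{The contraction at one spin}

\begin{proposition}\label{prop:spin}
For every $\varepsilon>0$ there is an event $G$, determined by $(z_-,z_+)$, with $\Pp(G)\ge1-\varepsilon$
and the following property under $\Pp(\,\cdot\mid G)$. For every integer $k\ge1$ there is an odd function
$w$ with $\|w(X)\|=1$ such that
\begin{enumerate}
\item[\textup{(a)}] $\|\E[u(X)\mid X']\|\le(1-c\delta^2/k)\|u(X)\|$ for all odd $u$ orthogonal to $w$;
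\item[\textup{(b)}] $|\E[w(X)\tanh(X+t)]|\le Ce^{-2k}$ for all real $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $G:=\{z_+\ge1/M,\ |X|\le M\}$ with $M$ large, and condition on $G$. By \eqref{eq:partials},
$\partial|X|/\partial z_-\ge\frac12\beta\tanh\beta z_+\ge c$. Together with Lemma~\ref{lem:hidden} this
shows that the density $f_X$ of $X$ lies in $[c,C]$ on $[-M,M]$. The variable $U$ ranges over
$I:=[-\log\tanh M,\infty)$, and $d|X|/dU=-e^{-U}\cosh^2X$. So $U$ has density at most $Ce^{-s}$ at
$s\in I$, and $(U,z_+)$ has density at least $ce^{-s}$ on $I\times[z_0,z_0+1]$.

\emph{(1) Moduli.} We claim that for all square-integrable $u$ and $v$
\begin{equation}\label{eq:gap}
\E\big(u(U)-v(U')\big)^2\ge c\delta^2\Var u(U).
\end{equation}
Put $A(s):=\int_{z_0}^{z_0+1}(u(s)-v(\psi(s,z)))^2dz$. The left side of \eqref{eq:gap} is at least
$c\int_IA(s)e^{-s}ds$. The interval $I_s:=\psi(s,[z_0,z_0+1])$ has length at least $c\delta$, and its
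endpoints are $C$-Lipschitz in $s$. Let $h\le1$ be a small constant times $\delta$. For $|s-t|\le h$ we
then have $|I_s\cap I_t|\ge c\delta$, so
\[
A(s)+A(t)\ge\frac c\delta\int_{I_s\cap I_t}\big[(u(s)-v(r))^2+(u(t)-v(r))^2\big]dr\ge c\,(u(s)-u(t))^2 .
\]
The double integral in Lemma~\ref{lem:poinc} is therefore at most $Ch\int_IA(s)e^{-s}ds$, and
\eqref{eq:gap} follows.

An odd function has the form $u(X)=\sgn(X)\tilde u(U)$, and
$\E[u(X)\mid X']=\sgn(X')\E[\tilde u(U)\mid U']$. Hence \eqref{eq:gap} gives
\begin{equation}\label{eq:oddgap}
\|u\|^2-\|\E[u\mid X']\|^2\ge c\delta^2\big(\|u\|^2-(\E[u\sgn X])^2\big).
\end{equation}

\emph{(2) The sign.} In $L^2([-\frac14,\frac14],dt)$ let $\phi$ be the function $\sgn$ minus its
orthogonal projection onto the polynomials of degree at most $2k$. Extend $\phi$ by zero; it is odd.
The Legendre polynomials satisfy $|\int_0^1P_{2j+1}|=\binom{2j}j4^{-j}/(2j+2)$. So the squared
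coefficient of degree $2j+1$ in the orthonormal expansion of $\sgn$ is of order $j^{-2}$, and
\[
\textstyle\int\phi\sgn=\int\phi^2\ge c/k .
\]
Put $w:=(\phi/f_X)/\|\phi/f_X\|$. Since $\|\phi/f_X\|^2=\int\phi^2/f_X$ is comparable to $\int\phi^2$, we
have $(\E[w\sgn X])^2\ge c/k$. For $u$ orthogonal to $w$, Bessel's inequality gives
$(\E[u\sgn X])^2\le(1-c/k)\|u\|^2$. With \eqref{eq:oddgap} this proves (a).

For (b), note that $|\tanh|\le1$ on the strip $|\operatorname{Im}z|\le\pi/4$. By Cauchy's estimates,
$\tanh(\cdot+t)$ differs on $[-\frac14,\frac14]$ from its Taylor polynomial of degree $2k$ by at most
$\sum_{j>2k}\pi^{-j}\le e^{-2k}$. That polynomial is orthogonal to $w$.
\end{proof}

\subsection{Spins of degree two along paths}

Fix $x$ and an even $r\ge2$. In the diluted model the \emph{centres} are the sites whose distance
from $x$ is odd and less than $r$. In the decorated model they are the sites other than $x$ that have
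one odd coordinate and distance less than $r$ from $x$. No two centres are adjacent. Call an edge
\emph{open} if its coupling is nonzero. A centre is \emph{good} if it has exactly two open edges and
their couplings satisfy $G$. Let $\cN$ be the least number of good centres on an open path from $x$
to the sphere $\{v:|v-x|_1=r\}$, with $\cN=\infty$ if there is no such path.

\begin{lemma}\label{lem:perc}
Under the hypothesis of Theorem~\ref{thm:A} there are $\varepsilon,\eta\in(0,1)$ such that
$\E\eta^{\cN}\le Ce^{-cr}$.
\end{lemma}

\begin{proof}
Block each good centre independently with probability $1-\eta$. Then $\E\eta^{\cN}$ is at most the
probability of the event $\mathcal A$ that an open path without blocked centres joins $x$ to the
sphere. A centre with two open edges is blocked with probability $s\ge(1-\varepsilon)(1-\eta)$. In the
decorated model, counting paths of $r$ steps gives $\Pp(\mathcal A)\le(2d)^r(1-s)^{r/2-1}$, which
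suffices when $s$ is close to one.

For the diluted model we use an explicit form of the enhancement comparison of \cite{AG91}. Put
$\lambda:=(1-s(1-p)^{2d-2})^{1/2}$. The stars of the centres partition the edges of the ball. We
replace them, one at a time, by stars with bond density $\lambda p$ and no blocking, and claim that
$\Pp(\mathcal A)$ never decreases.

Condition on all stars but one, and suppose that $\mathcal A$ fails without it. Let $i$ neighbours of
its centre be joined to $x$ and $j$ to the sphere; these two sets are disjoint. Put
$a_i(p):=1-(1-p)^i\le ip$. Before the replacement, $\mathcal A$ has conditional probability
\[
a_i(p)a_j(p)-s\,ij\,p^2(1-p)^{2d-2}\le\lambda^2a_i(p)a_j(p)\le a_i(\lambda p)a_j(\lambda p),
\]
by concavity of $a_i$ and $a_j$. The right side is the conditional probability after the replacement,
which proves the claim. By \eqref{eq:p}, $\lambda p\le p_c-c$ for small $\varepsilon$ and $\eta$. Subcritical
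percolation joins $x$ to distance $r$ with probability at most $e^{-cr}$ \cite{Men86,AB87}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
A fixed boundary condition becomes the all-plus one after a change of signs that preserves the law
of $J$. For two-spin correlations this is the same as merging the boundary into one free vertex. So
in each case we have a finite multigraph without fixed spins.

Decreasing $r$ by one if necessary, assume that $r$ is even and at least $2$. Condition on the open
edges and on which centres are good. Delete the closed edges and sum out all centres with two open
edges; neither $x$ nor $y$ is a centre. The remaining edges carry independent symmetric pairs
$(X_e,X'_e)$. Apply Lemma~\ref{lem:paths}, with $\cC$ the edges that come from good centres and $w_e$ as
in Proposition~\ref{prop:spin}. As a function of one coupling, $f=A+B\tanh(X_e+t)$ with $|B|\le1$, as
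one sees by conditioning on the product of the spins at the ends of $e$. Hence
$|\E_e[w_ef]|\le Ce^{-2k}$. Every path from $x$ to $y$ meets the sphere, and $|\cC|\le Cr^d$. By
\eqref{eq:jensen} and Lemma~\ref{lem:perc},
\[
|\Gamma_{xy}|\le\E(1-c\delta^2/k)^{\cN}+Cr^{d/2}e^{-2k}\le Ce^{-c\delta^2r/k}+Cr^{d/2}e^{-2k}.
\]
Take $k=\lceil\delta\sqrt r\,\rceil$ to get (i), which is trivial if $\delta\sqrt r<1$.

For (ii) put $r_0:=C\delta^{-2}(\log L)^2$ with $C$ large. Pairs with $r\ge r_0$ have
$|\Gamma_{xy}|\le C/L$, and the other pairs form a fraction at most $Cr_0/L$ of all pairs.
\end{proof}

\section{Density bounds at the scale of the stiffness}\label{sec:density}

We turn to the diamond lattice. Unless stated otherwise, $n\ge4$ and $\beta_1$ is ordered. Let $Y_k$
be the series combination of two independent copies of $\xi_k$, and let $S_k$ be the sum of $n-1$
further copies of $Y_k$, so that $\xi_{k+1}=Y_k+S_k$. The bounds of \cite{Pei26} show that $\xi_k$ spreads
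out geometrically. Here we match them to the scale $s_k$.

\subsection{Peakedness and the zero-temperature map}

A symmetric variable $Z$ is \emph{unimodal} if $t\mapsto\Pp(|Z|\le t)$ is concave on $[0,\infty)$. By
Khintchine's theorem this means that $Z$ is distributed as $V\Theta$, with $V$ uniform on $[-1,1]$ and
$\Theta\ge0$ independent of $V$. Write $Z\succeq\tilde Z$ if $\Pp(|Z|>t)\ge\Pp(|\tilde Z|>t)$ for all $t\ge0$.
Let $\cR Z$ be the image of $Z$ under the zero-temperature recursion in \eqref{eq:rec}. We take two
facts from \cite{Pei26}.
\begin{enumerate}
\item[(P1)] On symmetric unimodal laws, independent sums, and the operations $\star$ and $\wedge$ on two
independent copies, preserve symmetric unimodality and are monotone for $\succeq$. If $S$ is symmetric
unimodal, then $\Pp(|S+a|\le t)$ is nonincreasing in $|a|$ \cite[Lemmas~6.1, 6.2, Cor.~6.3]{Pei26}.
\item[(P2)] If $Z$ is symmetric unimodal with density at most $H$, then $\cR Z$ has density at most
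$\kappa H$, where $\kappa:=302/315$. For uniform $Z$ this is \cite[Lemma~5.2, Remark~5.6]{Pei26}. The
general case follows from (P1), because $Z\succeq V/(2H)$.
\end{enumerate}
If $Z$ has a symmetric log-concave density $f$, then $Z\wedge\tilde Z$, with $\tilde Z$ an independent
copy, has the log-concave density $2f(t)\Pp(|Z|>|t|)$. So $\cR$ preserves log-concavity \cite{Pre73},
and every $\xi_k^\circ$ is log-concave. For such densities \cite{Hen80}
\begin{equation}\label{eq:hensley}
\tfrac1{12}\le f(0)^2\Var Z\le\tfrac12 .
\end{equation}

\begin{lemma}\label{lem:s}
$s_{k+1}^2\le\frac n2s_k^2$ and $s_{k+j}\ge\kappa^{-j}s_k/\sqrt6$. In particular $\sum_k1/s_k<\infty$ and
\begin{equation}\label{eq:chi}
\sqrt2\,\chi_k\le\chi_{k+1}\le C\chi_k .
\end{equation}
\end{lemma}

\begin{proof}
Write $\xi_k^\circ=V\Theta$. By Jensen's inequality,
\[
\frac{s_{k+1}^2}n=\int_0^\infty2t\,\Pp(|\xi_k^\circ|>t)^2dt\le\E\int_0^\Theta2t\Big(1-\frac t\Theta\Big)^2dt
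=\frac{\E\Theta^2}6=\frac{s_k^2}2 .
\]
The lower bound follows from (P2) and \eqref{eq:hensley}.
\end{proof}

\subsection{One step at positive temperature}

Let $Z^{(\alpha)}$ equal $0$ with probability $\alpha$ and be distributed as $Z$ otherwise. As in
\cite[Thm.~6.7]{Pei26}, we pay for positive temperature with a small atom. Our comparison law is the
zero-temperature orbit itself, in place of a fixed shape.

\begin{lemma}\label{lem:step}
Let $Z$ be symmetric and log-concave with density at most $H$, and let $\xi_k\succeq Z^{(\alpha)}$. If
$\alpha$ and $H$ are small enough, then
\[
\xi_{k+1}\succeq(\vartheta\,\cR Z)^{(\alpha_+)},\qquad\vartheta:=1-C(\alpha+\sqrt H),\quad\alpha_+:=(2\alpha+4H)^n .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:partials}, $a\star b$ is concave in $a\ge0$ for $b>0$. With \eqref{eq:min} this gives
$a\star b\ge(1-1/b)a$ for $0\le a\le b$. The event $\{\max(|Z|,|\tilde Z|)\ge H^{-1/2}\}$ has probability
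at least $1-4H$. By Harris's inequality it is positively correlated with
$\{\min(|Z|,|\tilde Z|)>t\}$. Hence
\[
Y_k\succeq(1-\sqrt H)(Z\wedge\tilde Z)^{(\bar\alpha)},\qquad\bar\alpha:=2\alpha+4H .
\]
Consider the sum of $n$ independent copies of $(Z\wedge\tilde Z)^{(\bar\alpha)}$. All terms vanish with
probability $\alpha_+$. Given that they do not, the sum is a mixture of $\cR Z$, with weight $1-a$, and
of sums of fewer terms, with total weight $a\le n\bar\alpha\le\frac12$. Let $f$ be the density of $\cR Z$
and put $T(t):=\Pp(|\cR Z|>t)$. By \eqref{eq:hensley} the shorter sums have density at most $Af(0)$,
where $A:=\sqrt{6n}$. The modulus of the mixture therefore exceeds $t$ with probability at least
\[
T(t)\big(1-a\min\{1,2Af(0)t\}\big)\ge T(t)e^{-4Aaf(0)t}\ge T\big((1+2Aa)t\big).
\]
The last step holds because $\log T$ is concave with slope $-2f(0)$ at $0$. So the mixture is
$\succeq(1+2Aa)^{-1}\cR Z$, and (P1) completes the proof.
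\end{proof}

\subsection{Iteration}

\begin{proposition}\label{prop:density}
Uniformly in $k\ge0$ and $\beta\in[\beta_1,\beta_2]$:
\begin{enumerate}
\item[\textup{(a)}] $\xi_k$ and $S_k$ have densities at most $C/s_k$ and second moments at most $Cs_k^2$;
\item[\textup{(b)}] for every $R>0$, both densities are at least $c_R/s_k$ on $[-Rs_k,Rs_k]$, with $c_R>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (P1) and \eqref{eq:min}, $\beta_2\xi_k^\circ\succeq\xi_k(\beta)\succeq\xi_k(\beta_1)$. This gives the moment
bounds, and it lets us prove the upper density bounds at $\beta=\beta_1$. Put
$F_k(t):=\Pp(|\xi_k|\le t)$. Since $s_{k+1}\le\sqrt n\,s_k$, for nonnegative sequences we have
\begin{equation}\label{eq:seq}
u_k\to0\ \text{ and }\ u_{k+1}\le Cu_k^2+C/s_k\quad\Longrightarrow\quad\sup_ks_ku_k<\infty .
\end{equation}

\emph{(1) Small balls.} Fix a small $\tau>0$. Since $\beta_1$ is ordered, $F_K(2/\tau)\le\tau$ for some $K$.
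By \eqref{eq:min} and induction, $|\xi_K-\beta_1\xi_K^\circ|\le C_K$ for a constant $C_K$. Put
$Z_K:=V/\tau+\lambda\xi_K^\circ$, with independent summands. For $t>2/\tau$ and small $\lambda>0$,
\[
\Pp(|Z_K|>t)\le\Pp(\lambda|\xi_K^\circ|>t/2)\le\Pp(\beta_1|\xi_K^\circ|>t+C_K)\le\Pp(|\xi_K|>t).
\]
So $\xi_K\succeq Z_K^{(\tau)}$. Moreover $Z_K$ is log-concave, has density at most $\tau$, and satisfies
$Z_K\succeq\lambda\xi_K^\circ$.

Iterate Lemma~\ref{lem:step} to get $\xi_k\succeq Z_k^{(\alpha_k)}$ with $Z_{k+1}=\vartheta_k\cR Z_k$, taking for
$H$ the maximum $H_k$ of the density of $Z_k$. By (P2), if $\tau$ is small, then $\max(\alpha_k,H_k)$ shrinks
at each step by at least the factor $(1+\kappa)/2$. Hence $\prod_k\vartheta_k>0$, and (P1) gives
$Z_k\succeq c\,\xi_k^\circ$. By \eqref{eq:hensley}, $H_k\le C/s_k$, and then $\alpha_k\le C/s_k$ by \eqref{eq:seq}.
Thus $F_k(1)\le\alpha_k+2H_k\le C/s_k$.

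\emph{(2) Removing the atom.} Suppose that $F_k(t)\le ut^\gamma$ on $[0,1]$, where $0<\gamma\le1$. Let
$\Sigma$ be a sum of three independent copies of $Y_k$, and put $\gamma_+:=\min(1,5\gamma/4)$. We claim that
\begin{equation}\label{eq:three}
\Pp(|\Sigma|\le t)\le\big(384u^3+4F_k(1)\big)t^{\gamma_+}\qquad(0\le t\le1).
\end{equation}
If $|a\star b|\le t\le1$, then $m:=\min(|a|,|b|)$ satisfies $m\le\frac32$ and $\tanh^2m\le t$, so
$m\le2\sqrt t$. By concavity, $\Pp(|Y_k|\le t)\le4F_k(\sqrt t)$. Write the three summands as $V_i\Theta_i$
and put $\Theta:=\max_i\Theta_i$. Then $\Pp(\Theta\le t)\le64u^3t^{3\gamma/2}$ on $[0,1]$. Conditioning on the
$\Theta_i$ and using (P1) gives $\Sigma\succeq V\Theta$. Hence
\[
\Pp(|\Sigma|\le t)\le\E\min(1,t/\Theta)\le t^{\gamma_+}\E[\Theta^{-\gamma_+};\Theta\le1]+t\,\E\min(1,1/\Theta_1).
\]
The first expectation on the right is at most $6\cdot64u^3$, and the second equals
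$\Pp(|Y_k|\le1)\le4F_k(1)$. This proves \eqref{eq:three}.

Now $\xi_{k+1}\succeq S_k\succeq\Sigma$. With $\gamma=1$, \eqref{eq:three} shows inductively that
$u_k:=\sup_{0<t\le1}F_k(t)/t$ is finite. Take $u=1/100$ and $K$ so large that $F_k(1)\le u/8$ for all
$k\ge K$. Then $F_K(t)\le\min(u/8,u_Kt)\le ut^\gamma$ on $[0,1]$ for some small $\gamma$. Each application of
\eqref{eq:three} keeps the constant $u$ and raises the exponent, which reaches $1$ after finitely many
steps. From then on $u_k\le1/100$ and $u_{k+1}\le384u_k^3+C/s_k$. So $u_k\to0$, and $u_k\le C/s_k$ by
\eqref{eq:seq}. By unimodality $u_k/2$ is the supremum of the density of $\xi_k$. The bound for $S_k$
follows from \eqref{eq:three}. This proves (a).

\emph{(3) Lower bounds.} By \eqref{eq:min} and symmetry,
\[
\Pp(|Y_k|>t)\ge\Pp(|\xi_k|>t+1)^2,\qquad\Pp(|\xi_{k+1}|>nt)\ge2^{-n}\Pp(|Y_k|>t)^n .
\]
Since $ns_k\ge2s_{k+1}$ and $s_k\to\infty$, the property $\liminf_k\Pp(|\xi_k|>Rs_k)>0$ passes from $R$ to
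$3R/2$. It holds for small $R$ by (a), hence for all $R$. Each $\xi_k$ is unbounded, and $S_k\succeq Y_k$.
So $\xi_k$ and $S_k$ exceed $Rs_k$ in modulus with probability bounded below, uniformly in $k$ and, by
(P1), in $\beta\ge\beta_1$. By Chebyshev's inequality there is $R_1$ such that their moduli lie in
$(Rs_k,R_1s_k]$ with probability bounded below. Their densities are nonincreasing on $(0,\infty)$, and
(b) follows.
\end{proof}

\section{Stability below the overlap length}\label{sec:stable}

The main result of this section is that $\partial_\beta\xi_N$, which is the energy of the domain wall up
to a constant factor, has size at most $n^{N/2}$.

\subsection{Weights on the domain wall}

For $0\le j<N$ let $\cB_j$ be the set of branches in $\DL_N$ whose halves have scale $j$. Let $Y_B$ be
the effective coupling of a branch $B$. Regard $\xi_N$ as a function of $Y_B$ and of the couplings
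outside $B$, and put $m_B:=\partial\xi_N/\partial Y_B$. Define $m_D:=\partial\xi_N/\partial\xi_D$ for a sub-diamond
$D$ in the same way. If $B$ is a branch of $D$, then $m_B=m_D$, and the halves of $B$ have weights
$m_B\partial_1$ and $m_B\partial_2$. By \eqref{eq:euler},
\begin{equation}\label{eq:wall}
|m_B|\le1,\qquad\sum_{B\in\cB_j}|m_B|\le n^{N-j}.
\end{equation}

\begin{lemma}[Bounded bias]\label{lem:bias}
Let $q\in\{1,2\}$, and let $\Phi\ge0$ be such that $(\Phi,Y_B)$ is independent of the couplings outside
$B$. Then $\E[|m_B|^q\Phi]\le C\,\E|m_B|^q\,\E\Phi$.
\end{lemma}

\begin{proof}
Put $w_D(t):=\E[|m_D|^q\mid\xi_D=t]$ and $w_B(t):=\E[|m_B|^q\mid Y_B=t]$. If $B\in\cB_j$ is a branch of $D$
and $D_1$ is a half of $B$, then
\[
w_B(t)=\E\,w_D(t+S_j),\qquad w_{D_1}(t)=\E\big[|\partial_1(t,\xi_j)|^q\,w_B(t\star\xi_j)\big].
\]
For $D=\DL_N$ we have $w_D=1$. By (P1), \eqref{eq:partials} and downward induction, all these functions
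are even and nonincreasing in $|t|$. Proposition~\ref{prop:density} gives
$\Pp(|S_j|\le t)\le C\,\Pp(|\xi_{j+1}|\le t)$ for all $t$. Hence
$w_B(t)\le\E w_D(S_j)\le C\,\E w_D(\xi_{j+1})=C\,\E|m_B|^q$. Finally $\E[|m_B|^q\Phi]=\E[w_B(Y_B)\Phi]$.
\end{proof}

\subsection{The energy of the domain wall}

\begin{proposition}\label{prop:energy}
$\E(\partial_\beta\xi_N)^2\le Cn^N$. Consequently $\|\xi_N-\xi'_N\|\le C\chi_Ns_N$.
\end{proposition}

\begin{proof}
\emph{(1) The conditional mean.} Put $A_k(t):=\E[\partial_\beta\xi_k\mid\xi_k=t]$. This function is odd, as one
sees by reversing the couplings at one pole. We show that
\begin{equation}\label{eq:drift}
|A_k(t)|\le K_k(|t|+1)\qquad\text{with}\quad\sup_kK_k<\infty .
\end{equation}
We may take $K_0=1/\beta_1$. Given \eqref{eq:drift} at $k$, the chain rule and \eqref{eq:euler} show that
the odd function $\tilde A(z):=\E[\partial_\beta Y_k\mid Y_k=z]$ satisfies $|\tilde A(z)|\le K_k(|z|+2)$.

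Let $f_Y,f_S,f$ be the densities of $Y_k,S_k,\xi_{k+1}$. For $t>0$ put
\[
\nu_t(dz):=\frac{f_Y(z)\,[f_S(t-z)-f_S(t+z)]}{f(t)}\,dz\qquad(z>0).
\]
By unimodality of $S_k$ this is a \emph{positive} measure, and its mass is at most one. The branches are
exchangeable, so $A_{k+1}(t)=n\int\tilde A\,d\nu_t$ and $t=n\int z\,\nu_t(dz)$. By \eqref{eq:min} and
Proposition~\ref{prop:density}(a), $\Pp(|Y_k|\le1)\le C/s_k$, and so $f_Y\le C/s_k$ on $[1,\infty)$. The
bracket in $\nu_t$ is at most $C/s_k$, and its integral over $z>0$ is $\Pp(|S_k|\le t)\le Ct/s_k$. Splitting
at $z=1$, we get $f(t)\,\nu_t(0,\infty)\le C(1+t)/s_k^2$. Therefore
\[
\nu_t(0,\infty)\le C(1+t)/s_k ,
\]
by Proposition~\ref{prop:density}(b) if $t\le s_k$ and trivially otherwise. It follows that
$|A_{k+1}(t)|\le K_k(t+C(1+t)/s_k)$, and we may take $K_{k+1}=K_k(1+C/s_k)$. Since $\sum1/s_k<\infty$, this
proves \eqref{eq:drift}.

\emph{(2) Summing over scales.} Let $\cF_j$ be generated by the effective couplings of all scale-$j$
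sub-diamonds, and put $M_j:=\E[\partial_\beta\xi_N\mid\cF_j]$. This is a reversed martingale with
$M_0=\partial_\beta\xi_N$ and $\E M_N^2\le Cs_N^2$. For $j<N$,
\[
M_j=\sum_{B\in\cB_j}m_B\Phi_B,\qquad\Phi_B:=A_j(a)\,\partial_1(a,b)+A_j(b)\,\partial_2(a,b),
\]
where $a,b$ are the effective couplings of the halves of $B$. By \eqref{eq:drift}, $\E\Phi_B^2\le Cs_j^2$.
Given $\cF_{j+1}$, the $m_B$ are fixed and the scale-$(j+1)$ sub-diamonds are independent. Each of them
has $n$ branches. By Lemma~\ref{lem:bias}, \eqref{eq:wall} and Lemma~\ref{lem:s},
\[
\E(M_j-M_{j+1})^2\le n\sum_{B\in\cB_j}\E[m_B^2\Phi_B^2]\le Cn^{N-j}s_j^2\le C2^{-j}n^N .
\]
Sum over $j$. The second assertion follows by integrating from $\beta$ to $\beta'$.
\end{proof}

For a branch $B$ with half couplings $a,b$ put $e_B:=|t_+-t'_+|+|t_--t'_-|$, where $t_\pm=\tanh(a\pm b)$.

\begin{lemma}\label{lem:e}
$\E e_B\le C\chi_j^{2/3}$ for $B\in\cB_j$, and $\E|\tanh\xi_j-\tanh\xi_j'|\le C\chi_j^{2/3}$.
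\end{lemma}

\begin{proof}
Let $Z$ be $a+b$, $a-b$ or $\xi_j$. Its density is at most $C/s_j$, and $\|Z-Z'\|\le C\chi_js_j$. For $h>0$,
\[
\E|\tanh Z-\tanh Z'|\le\E[\tanh(Z+h)-\tanh(Z-h)]+2\Pp(|Z-Z'|>h)\le\frac{Ch}{s_j}+\frac{C\chi_j^2s_j^2}{h^2}.
\]
Take $h=\chi_j^{2/3}s_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(iii)]
We may assume that $L<\ell$. Then $\chi_N\le C(L/\ell)^{1/2}$ by \eqref{eq:chi}. We couple the two Gibbs
measures along ancestor chains, following \cite[\S VII]{CE84} and \cite[\S4]{Pei26}. Sample the pole spins
first. Then sample, in order of decreasing scale, the midpoints of the branches that contain $x$ or
$y$ in their interior. There are at most two such branches in each $\cB_j$, and $x$ and $y$ are among the
sampled vertices. Given the earlier spins, the midpoint of $B$ has mean $\tanh(\pm a\pm b)$, where the
signs are the spins at the ends of $B$. If the two samples agree so far, they can be made to agree at
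this midpoint except with probability $e_B/2$. At the poles the error is
$\frac12|\tanh\xi_N-\tanh\xi'_N|$. By Lemma~\ref{lem:e} and \eqref{eq:chi},
\[
\E\big|\langle\sigma_x\sigma_y\rangle_\beta-\langle\sigma_x\sigma_y\rangle_{\beta'}\big|
\le C\sum_{j\le N}\chi_j^{2/3}\le C(L/\ell)^{1/3}.
\]
Thus $\E\langle R_{12}^2\rangle$ is within $C(L/\ell)^{1/3}$ of its value for two replicas at the same
$\beta$. That value is always at least $|V|^{-1}$. Moreover, if the densities of the $\xi_k$ have a
summable bound, then for all large $N$ it exceeds a positive constant determined by $n$ and that bound
\cite[Thm.~4.6(3), Cor.~4.7(a)]{Pei26}. Proposition~\ref{prop:density} supplies such a bound.
\end{proof}

\section{Chaos above the overlap length}\label{sec:chaos}

We now show that, at the scale where $\chi_k$ is of order one, $\xi_k'$ is spread over a distance of
order $s_k$ even when $\xi_k$ is known. In Sections~\ref{sec:gauss} and~\ref{sec:contract} the weights
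$m_B$ and the sets $\cB_j$ refer to $\DL_k$.

\subsection{Hidden variables on the domain wall}\label{sec:gauss}

A branch $B\in\cB_0$ consists of two edges, and $(Y_B,Y'_B)$ is a copy of the pair $(X,X')$ of
Section~\ref{sec:hidden}. Apply Lemma~\ref{lem:hidden} with $M=1$. Using extra independent randomness,
we can declare $B$ \emph{active} with a fixed positive probability, in such a way that for an active
branch $(|Y_B|,z_+)$ is uniform on $[\frac12,1]\times[z_0,z_0+1]$ and independent of the sign. For active
$B$ let $g_B$ be the standard Gaussian quantile of $z_+-z_0$. For inactive $B$ let $g_B$ be an independent
standard Gaussian. Then $g_B$ is a standard Gaussian, independent of the \emph{visible data} of $B$:
whether $B$ is active, the value $Y_B$, and, if $B$ is inactive, the value $Y'_B$. By
Lemma~\ref{lem:hidden}, $Y'_B$ is a function of the visible data and of $g_B$, with
\begin{equation}\label{eq:omega}
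\partial Y'_B/\partial g_B=\delta\,\epsilon_B\,\omega_B .
\end{equation}
Here $\epsilon_B=\pm1$ depends only on the visible data, $\omega_B=0$ if $B$ is inactive, and
$ce^{-g_B^2/2}\le\omega_B\le C$ if $B$ is active.

The next lemma says that below the overlap length the domain walls at the two temperatures share a
positive density of active branches.

\begin{lemma}\label{lem:walls}
There are $j_0\ge1$ and $\chi_*\in(0,1)$ such that, if $k>j_0$ and $\chi_k\le\chi_*$, then
\begin{equation}\label{eq:walls}
\E\sum_{B\in\cB_0}\omega_Bm_Bm'_B\ge cn^k .
\end{equation}
\end{lemma}

\begin{proof}
\emph{(1) One temperature.} Put $q_j:=n^{j-k}\E\sum_{B\in\cB_j}m_B^2$, so that $q_{k-1}=1$. We have
$\sum_{B\in\cB_{j-1}}m_B^2=n\sum_{B\in\cB_j}m_B^2(\partial_1^2+\partial_2^2)$. For $B\in\cB_j$ the loss
\[
1-\partial_1^2-\partial_2^2=\tfrac12\sech^2(a+b)+\tfrac12\sech^2(a-b)
\]
has expectation at most $C/s_j$. Lemma~\ref{lem:bias} gives $q_{j-1}\ge(1-C/s_j)q_j$. So $q_{j_0}\ge\frac12$
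if $j_0$ is large and $k>j_0$.

For $B\in\cB_{j_0}$ put $\Phi_B:=\sum\omega_{B_0}(\partial Y_B/\partial Y_{B_0})^2$, summed over the
$B_0\in\cB_0$ inside $B$. Suppose that some such $B_0$ is active with $|g_{B_0}|\le1$, and that every
sub-diamond of $B$ has an effective coupling with modulus in $[1/R,R]$. Then $\Phi_B\ge c_1$ by
\eqref{eq:partials}, with $c_1>0$ depending on $j_0$ and $R$. By Proposition~\ref{prop:density}(a), this
event has probability as close to one as we wish if we take first $j_0$ and then $R$ large.
Lemma~\ref{lem:bias} then gives $\E[m_B^2;\Phi_B<c_1]\le\frac12\E m_B^2$. Hence
\[
\E\sum_{B\in\cB_0}\omega_Bm_B^2=\E\sum_{B\in\cB_{j_0}}m_B^2\Phi_B\ge\tfrac14c_1n^{k-j_0}.
\]

\emph{(2) Two temperatures.} The weight of a branch in $\cB_0$ is a product of $k-1$ partial derivatives,
one from each of its ancestors in $\cB_1,\dots,\cB_{k-1}$. By \eqref{eq:partials},
$|\partial_1-\partial_1'|+|\partial_2-\partial_2'|\le e_B$. Telescope the product, with unprimed factors above
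scale $j$ and primed factors below it, and use \eqref{eq:wall} inside each half. This gives
\[
\sum_{B\in\cB_0}|m_B-m'_B|\le\sum_{j=1}^{k-1}n^j\sum_{B\in\cB_j}|m_B|\,e_B .
\]
By Lemmas~\ref{lem:bias} and~\ref{lem:e} and by \eqref{eq:chi}, the expectation is at most
$Cn^k\chi_k^{2/3}$. Since $|\omega_Bm_B|\le C$, \eqref{eq:walls} follows for small $\chi_*$.
\end{proof}

\subsection{The contraction at the overlap length}\label{sec:contract}

We fix the scale $k$. If $\chi_{j_0+1}\le\chi_*$, let $k$ be the largest integer with $\chi_k\le\chi_*$.
Otherwise $\delta\ge c$, and we take $k=1$; then all weights equal one and \eqref{eq:walls} is immediate.
In both cases \eqref{eq:walls} holds, and \eqref{eq:chi} gives
\begin{equation}\label{eq:k}
c\le\chi_k\le C,\qquad2^k\le2\ell .
\end{equation}

\begin{proposition}\label{prop:block}
For every $\varepsilon>0$ there are $R$ and $\rho<1$, independent of $\beta$ and $\beta'$, such that
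$G:=\{|\xi'_k|\le Rs_k\}$ has probability at least $1-\varepsilon$ and, under $\Pp(\,\cdot\mid G)$,
\[
\|\E[u(\xi'_k)\mid\xi_k]\|\le\rho\,\|u(\xi'_k)\|\qquad\text{for all odd }u .
\]
\end{proposition}

\begin{proof}
Write $\xi'_k/s_k=Y+S$, where $Y$ comes from the first branch of $\DL_k$ and $S$ from the others. Let
$\cG$ be generated by the visible data of the $B\in\cB_0$ in the first branch, and let $g$ be the vector of
their variables $g_B$.

\emph{(1) A lower bound on the conditional density.} Given $\cG$, the variable $Y$ is a function of $g$
with partial derivatives $\delta\epsilon_B\omega_Bm'_B/s_k$. By \eqref{eq:wall} and \eqref{eq:k} it is
$C$-Lipschitz. The vector $\mathbf v:=(\epsilon_Bm_Bn^{-k/2})_B$ is $\cG$-measurable and almost surely nonzero,
and $|\mathbf v|\le1$. By \eqref{eq:walls} and the symmetry of the $n$ branches,
$\E[\mathbf v\cdot\nabla Y]\ge c\chi_k\ge c$.

Decompose $g=t\,\mathbf v/|\mathbf v|+g^\perp$ orthogonally, and let $\cH$ be generated by $\cG$ and $g^\perp$.
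Then $t$ is a standard Gaussian independent of $\cH$, and given $\cH$ we have $Y=Y(t)$ for a $C$-Lipschitz
function. With probability at least $c$,
\[
c\le\E[\partial_tY\mid\cH]=\E\big[t\,(Y(t)-Y(0))\mid\cH\big].
\]
For a large constant $T$, the values $|t|>T$ contribute at most half of this lower bound. So on an
$\cH$-measurable event $\cE$ with $\Pp(\cE)\ge c$, the set $Y([-T,T])$ contains an $\cH$-measurable interval
$I$ of length $2h$, where $h\in(0,1]$ is a constant. A $C$-Lipschitz map expands Lebesgue measure by at
most the factor $C$. Hence
\begin{equation}\label{eq:minor}
\Pp(Y\in dz\mid\cH)\ge c\,\mathbf 1_I(z)\,dz\qquad\text{on }\cE .
\end{equation}
Since $\E Y^2\le C$, \eqref{eq:minor} gives $\E[\dist(0,I)^2;\cE]\le C$. After shrinking $\cE$ we may therefore
assume that $I\subset[-C,C]$, still with $\Pp(\cE)\ge c$.

\emph{(2) Moving the interval.} Choose $R\ge1$ with $\Pp(G)\ge1-\varepsilon$, by Chebyshev's inequality. Let $u$
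be odd and $v$ arbitrary. Condition on $\cH$ and on the other $n-1$ branches. This fixes both $S$ and
$\xi_k$. With $\tilde I:=(I+S)\cap[-R,R]$, \eqref{eq:minor} gives
\begin{align*}
\E\big[(u(Y+S)-v(\xi_k))^2;G\big]
&\ge c\,\E\Big[\int_{\tilde I}(u(z)-v(\xi_k))^2dz;\,\cE\Big]\\
&\ge c\,\E\Big[\iint_{\tilde I\times\tilde I}(u(z_1)-u(z_2))^2dz_1dz_2;\,\cE\Big].
\end{align*}
Let $z_1,z_2\in[-R,R]$ with $|z_1-z_2|\le h$. On $\cE$, both points lie in $I+S$ whenever $S$ belongs to a
certain interval of length at least $h$ within $[-R-C,R+C]$. Since $S$ is independent of $\cH$, this has
probability at least $c$ by Proposition~\ref{prop:density}(b). Now apply Lemma~\ref{lem:poinc} on
$[-R,R]$, where the exponential weight is comparable to a constant. As $u$ is odd and $Y+S$ has density at
most $C$, we obtain
\[
\E\big[(u(Y+S)-v(\xi_k))^2;G\big]\ge c\int_{-R}^Ru^2\ge c\,\E[u(Y+S)^2;G].
\]
Take for $v(\xi_k)$ the conditional expectation of $u(Y+S)$ given $\xi_k$ under $\Pp(\,\cdot\mid G)$.
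\end{proof}

\subsection{Proof of Theorem~\ref*{thm:B}(i) and (ii)}

The analogue of Lemma~\ref{lem:perc} is elementary and is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:cross}
Declare each scale-$k$ sub-diamond of $\DL_N$ passable with probability $1/(2n)$, independently. The
probability that $x$ and $y$ are joined through passable sub-diamonds is at most
$C\exp(-c\dist(x,y)/2^k)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:B}(ii)]
We may assume that $x\ne y$ and $N\ge k$. Call a scale-$k$ sub-diamond \emph{exceptional} if $x$ or $y$ lies
in its interior. Sum out the interiors of all the others. Call them \emph{good} if they satisfy the
event $G$ of Proposition~\ref{prop:block} with $\varepsilon=1/(4n)$, and condition on which of them are good.
The event $G$ is invariant under a change of sign of $(\xi_k,\xi_k')$. So Lemma~\ref{lem:paths} applies,
with the two temperatures exchanged, $\cC$ the good sub-diamonds, and $w_e=0$. It gives
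$|\Gamma_{xy}|\le\E\rho^{\cN}$, where $\cN$ is the least number of good sub-diamonds on a path from $x$ to $y$.

Make each good sub-diamond passable with probability $\eta:=1/(4n)$, and all others passable. Then
$\E\eta^{\cN}$ is at most the probability of a passable path. Apart from at most two exceptional ones,
the sub-diamonds are passable independently with probability at most $1/(2n)$. Forcing two sub-diamonds
to be passable multiplies the probability in Lemma~\ref{lem:cross} by at most $(2n)^2$. Now
\eqref{eq:jensen} and \eqref{eq:k} give $|\Gamma_{xy}|\le Ce^{-c\dist(x,y)/\ell}$.

At each distance from a given pole there are at most $n^N$ vertices, and $|V|\ge n^NL/2$. The distance
from $x$ to $y$ is at least the difference of their distances from that pole. Hence
$\sum_y|\Gamma_{xy}|\le Cn^N\ell$, and $\E\langle R_{12}^2\rangle\le C\ell/L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(i)]
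Take $\{\beta_1,\beta_2\}=\{\beta,\beta'\}$ and $k=1$, so that \eqref{eq:walls} is immediate. The proof of
Proposition~\ref{prop:block} then uses order and $n\ge4$ only for three facts, which we check directly.
Second moments are finite. The density of $\xi'_1$ is bounded for $n\ge3$, by \eqref{eq:three} with $k=0$
and $\gamma=1$. The density of $S'_0$ is bounded below on compact sets, because $S'_0$ is unimodal and
unbounded. The first two paragraphs of the preceding proof now give $|\Gamma_{xy}|\le Ce^{-c\dist(x,y)}$.
\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

\emph{Higher bond densities.} For every $p\in(0,1)$ spins of degree two have positive density, but for
large $p$ there are long paths that avoid them. To extend Theorem~\ref{thm:A} one would have to show
that the parity expansion of $\langle\sigma_x\sigma_y\rangle$ does not concentrate on such paths. For $p=1$
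there are only approximate spins of degree two, whose other couplings are small.

\emph{The threshold on $\Z^d$.} Theorem~\ref{thm:A} corresponds to the bound $\zeta\ge\frac12$ on the chaos
exponent. Proving \eqref{eq:droplet} there would require an analogue of Lemma~\ref{lem:walls}, saying
that a domain wall stays in place until its free energy changes appreciably.

\emph{Discrete couplings and the critical point.} The hidden variable needs a continuous coupling law,
so $\pm J$ couplings are not covered. Theorem~\ref{thm:B}(i) holds at the critical temperature too, but it
does not identify the different exponent predicted there \cite{NH92}.

\appendix

\section{Proofs of auxiliary lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:poinc}]
Translate $I$ so that it starts at $0$, and let $\mathcal D$ be the double integral. Divide $I$ into
consecutive intervals $I_0,I_1,\dots$ of a common length $a\in[h/4,h/2]$. Let $u_i$ be the Lebesgue
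average of $u$ over $I_i$. Jensen's inequality gives
\[
\sum_i\int_{I_i}(u-u_i)^2e^{-s}ds\le Ca^{-1}\mathcal D,\qquad
\sum_{i\ge1}e^{-ia}(u_i-u_{i-1})^2\le Ca^{-2}\mathcal D .
\]
Next, $e^{-ia/2}(u_i-u_0)=\sum_{j=1}^ie^{-(i-j)a/2}\,e^{-ja/2}(u_j-u_{j-1})$. By Young's convolution
inequality, $\sum_ie^{-ia}(u_i-u_0)^2\le Ca^{-4}\mathcal D$. Hence
$\int_I(u-u_0)^2e^{-s}ds\le Ca^{-3}\mathcal D$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
A path \emph{crosses} a sub-diamond if part of it joins the two poles inside that sub-diamond. For
$j\ge k$ let $\pi_j$ be the probability that a given scale-$j$ sub-diamond has a passable crossing. Then
$n\pi_k=\frac12$ and $n\pi_{j+1}\le(n\pi_j)^2$, so $\pi_j\le2^{-2^{j-k}}$.

Take a self-avoiding path from $x$ to $y\ne x$, and let $j$ be the largest scale of a sub-diamond that it
crosses. We claim that $\dist(x,y)\le4\cdot2^j$, and that the path crosses one of at most four scale-$j$
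sub-diamonds determined by $x$, $y$ and $j$. This is clear if $j=N$. If $j<N$, cut the path at the poles of
scale-$j$ sub-diamonds, which we call nodes. Each piece between consecutive nodes is a crossing, and
exactly one of its ends has level $j+1$. Two pieces cannot meet at such an end, because together they
would form a crossing at scale $j+1$. So that end is the first or the last node of the path, and there
are at most two pieces. The first node is within distance $2^j$ of $x$, and the last within $2^j$ of $y$,
which gives the distance bound. If the first node has level $j+1$, it is determined by $x$, and it belongs
to exactly two scale-$j$ sub-diamonds. The same holds for the last node and $y$. This proves the claim.

If $\dist(x,y)\ge4\cdot2^k$, the probability in the lemma is therefore at most
\[
\sum_{j:\ 2^j\ge\dist(x,y)/4}4\cdot2^{-2^{j-k}}\le C\exp(-c\dist(x,y)/2^k).
\]
For smaller distances the bound is trivial.
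\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AB87} M.~Aizenman and D.~J. Barsky, Sharpness of the phase transition in percolation models,
\emph{Comm. Math. Phys.} 108 (1987), 489--526.
\bibitem{AG91} M.~Aizenman and G.~Grimmett, Strict monotonicity for critical points in percolation and
ferromagnetic models, \emph{J. Stat. Phys.} 63 (1991), 817--835.
\bibitem{AL26} P.~M. Aronow and P.~Lopatto, Overlap structure of mixed even $p$-spin models,
arXiv:2609.17442.
\bibitem{ABM02} T.~Aspelmeier, A.~J. Bray and M.~A. Moore, Why temperature chaos in spin glasses is hard
to observe, \emph{Phys. Rev. Lett.} 89 (2002), 197202.
\bibitem{BB87} J.~R. Banavar and A.~J. Bray, Chaos in spin glasses: a renormalization-group study,
\emph{Phys. Rev. B} 35 (1987), 8888.
\bibitem{BoM08} S.~Boettcher and E.~Marchetti, Low-temperature phase boundary of dilute lattice spin
glasses, arXiv:0710.0041.
\bibitem{BM87} A.~J. Bray and M.~A. Moore, Chaotic nature of the spin-glass phase,
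\emph{Phys. Rev. Lett.} 58 (1987), 57.
\bibitem{Cha23} S.~Chatterjee, Spin glass phase at zero temperature in the Edwards--Anderson model,
arXiv:2301.04112.
\bibitem{CKS24} W.-K. Chen, H.~Kim and A.~Sen, Disorder chaos in short-range, diluted, and L\'evy spin
glasses, arXiv:2404.09409.
\bibitem{CE84} P.~Collet and J.-P. Eckmann, A spin glass with random couplings,
\emph{Comm. Math. Phys.} 93 (1984), 379--406.
\bibitem{EA} S.~F. Edwards and P.~W. Anderson, Theory of spin glasses, \emph{J. Phys. F} 5 (1975),
965--974.
\bibitem{FH86} D.~S. Fisher and D.~A. Huse, Ordered phase of short-range Ising spin-glasses,
\emph{Phys. Rev. Lett.} 56 (1986), 1601.
\bibitem{FH88} D.~S. Fisher and D.~A. Huse, Equilibrium behavior of the spin-glass ordered phase,
\emph{Phys. Rev. B} 38 (1988), 386.
\bibitem{GGH26} S.~Ganguly, V.~Ginsburg and Z.~Himwich, Temperature chaos in directed polymers,
arXiv:2607.18194.
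\bibitem{Hen80} D.~Hensley, Slicing convex bodies---bounds for slice area in terms of the body's
covariance, \emph{Proc. Amer. Math. Soc.} 79 (1980), 619--625.
\bibitem{MBK82} S.~R. McKay, A.~N. Berker and S.~Kirkpatrick, Spin-glass behavior in frustrated Ising
models with chaotic renormalization-group trajectories, \emph{Phys. Rev. Lett.} 48 (1982), 767.
\bibitem{Men86} M.~V. Menshikov, Coincidence of critical points in percolation problems,
\emph{Soviet Math. Dokl.} 33 (1986), 856--859.
\bibitem{NY97} M.~Ney-Nifle and A.~P. Young, Chaos in a two-dimensional Ising spin glass,
arXiv:cond-mat/9703076.
\bibitem{NH92} M.~Nifle and H.~J. Hilhorst, New critical-point exponent and new scaling laws for
short-range Ising spin glasses, \emph{Phys. Rev. Lett.} 68 (1992), 2992.
\bibitem{Nis26} H.~Nishimori, Physical interpretation of spin-glass models with correlated disorder,
arXiv:2611.16765.
\bibitem{Pan16} D.~Panchenko, Chaos in temperature in generic $2p$-spin models,
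\emph{Comm. Math. Phys.} 346 (2016), 703--739.
\bibitem{Pei26} Y.~R. Pei, Positive-temperature spin-glass order on the three-dimensional
Migdal--Kadanoff lattice, arXiv:2609.38220.
\bibitem{Pre73} A.~Pr\'ekopa, On logarithmic concave measures and functions,
\emph{Acta Sci. Math. (Szeged)} 34 (1973), 335--343.
\bibitem{SM03} M.~Sasaki and O.~C. Martin, Temperature chaos, rejuvenation and memory in
Migdal--Kadanoff spin glasses, arXiv:cond-mat/0303406.
\bibitem{Sub17} E.~Subag, The geometry of the Gibbs measure of pure spherical spin glasses,
\emph{Invent. Math.} 210 (2017), 135--209.
\bibitem{Wit75} H.~S. Witsenhausen, On sequences of pairs of dependent random variables,
\emph{SIAM J. Appl. Math.} 28 (1975), 100--113.
\end{thebibliography}

\end{document}
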